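# Stationary fronts and collapsed snaking at any diffusion ratio in a bistable activator-inhibitor system with saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of stationary fronts and localized states in the Gierer–Meinhardt model with saturated autocatalysis and an inhibitor source, a nonvariational system without a comparison principle. A front between the two stable uniform states exists for *every* diffusion ratio $D$ once the degradation ratio $E$ is at least nine times the cross-reaction ratio $P$. This range includes a parameter point where the front was known only numerically. As $D\to0$, the existence threshold tends to $E/P=1/(\pi-3)$. The Maxwell point obeys an explicit equal-area rule, with an error bound. If the front has an oscillatory tail, infinitely many localized states coexist at the Maxwell point, and generically they form a collapsing snake. The proofs use no computer.

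---

Since the work of Turing [1], the competition between a slowly diffusing activator and a rapidly diffusing inhibitor has been a basic model of biological pattern formation [2]. Saturation of the autocatalysis allows the activator to form plateaus as well as spikes [3], and an inhibitor source makes the medium bistable. This combination has been used to describe calcification in cultures of vascular mesenchymal cells [4].

In one dimension, much of the behavior of a bistable medium is organized by its stationary front, which exists at a *Maxwell point*. Knobloch and Wagenknecht [5] showed that a nondegenerate front with an oscillatory tail generates a snaking branch of localized states that collapses onto this point. Yochelis and Garfinkel [6] located such a front numerically in the saturated Gierer–Meinhardt model. They found that it restructures the pinning region and separates growing from retreating activator domains. Similar transitions have since been computed in other models [7]. Existence proofs, however, rely on additional structure. Fronts are constructed in the limit of vanishing diffusion ratio, away from the folds of the activator nullcline [8], and spatial canards in the same limit near a fold [9]. For FitzHugh–Nagumo kinetics one can use a variational principle [10] or a reduction to a cooperative system [11]. Localized states have also been obtained near degenerate Turing points [12] and with computer assistance [13].

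None of these approaches yields the front of [6] at a prescribed diffusion ratio, where it has an oscillatory tail and lies close to a fold. Here we prove that it exists for all diffusion ratios in an explicit, unbounded parameter region, and we determine where the Maxwell line ends in the singular limit. We continue the front from a scalar equation within a class of fixed shape, a strategy known for monotone waves [14]. The new part is a set of estimates that prevents an *oscillating* front from leaving the class.

We consider the model in the form used in [6],

$$
\partial_t u=D\,\partial_x^2u+\frac{u^2}{v(1+u^2)}-u,\qquad 
\partial_t v=\partial_x^2v+Pu^2-Ev+S, \tag{1}
$$

with positive parameters. Set $\delta=DE$, $p=P/E$, $s=S/E$, and measure length in units of $E^{-1/2}$. Steady states satisfy the reversible system

$$
\delta u''=u\Big(1-\frac{g(u)}{v}\Big),\qquad v''=v-s-pu^2,\qquad g(u)=\frac{u}{1+u^2}. \tag{2}
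$$

The function $g$ is concave on $[0,\sqrt3]$, has its maximum at the fold $u=1$, and satisfies $g(1/u)=g(u)$. We also use

$$
F=u-\arctan u,\qquad \Gamma=\frac{2F}{u^2},\qquad M=\frac{u^2}{2}(g-\Gamma)=\frac12\int_0^u t^2g'(t)\,dt. \tag{3}
$$

The maximum of $M$ is $M(1)=(\pi-3)/4$, and its positive zero is $u_*\simeq1.515$. Since $\Gamma'=4M/u^3$, the function $\Gamma$ increases up to its maximum $v_*=g(u_*)\simeq0.45976$. All decimal bounds below come from evaluating these elementary functions.

Besides $(0,s)$, the uniform states are the pairs $(a,b)$ with $b=g(a)=s+pa^2$. For $a>1$ this is the state $(u_+,v_+)$ of [6]. It is linearly stable for all $\delta$, and $s$ is a strictly decreasing function of $a$, so we may use $a$ as the parameter. Define

$$
N(u)=s+pu^2-g(u),\qquad W(u)=\int_0^u tN(t)\,dt=\frac{u^2}{2}\Big(s+\frac{pu^2}{2}-\Gamma(u)\Big), \tag{4}
$$

so that $W(a)=M(a)-pa^4/4$. For $a>1$, the only other positive zero of $N$ is some $u_-\le1/a$. Thus $W$ increases on $(0,u_-)$, decreases on $(u_-,a)$, and increases beyond $a$. Its two wells have equal depth when $s$ equals

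$$
s_0(p)=\max_{u>0}\big[\Gamma(u)-pu^2/2\big]. \tag{5}
$$

The maximizer $a_0$ solves $4M(a_0)=pa_0^4$. Since $M/u^4$ decreases on $(0,u_*]$, we have $a_0\ge1$ exactly when $p\le\pi-3$.

A *front* is a positive solution of (2) that tends to $(0,s)$ as $x\to-\infty$ and to $(a,b)$ as $x\to+\infty$. We call it *admissible* if $a>1$ and, after a translation,

$$
u'\ge0\ \ (x\le0),\qquad u(0)=1/a,\qquad u\ge1/a\ \ (x\ge0). \tag{6}
$$

It is *nondegenerate* if the unstable and stable manifolds that contain it cross transversally as $s$ varies.

**Theorem 1.** *There is an absolute constant $C$ with the following property. For every $\delta>0$ and every $p$ with*

$$
0<p\le p_*\equiv\max\{1/9,\ \pi-3-C\sqrt\delta\}, \tag{7}
$$

*Eq. (2) has an admissible front at some $s=s_M$, and*

$$
|s_M-s_0(p)|\le1.2\,p\sqrt\delta. \tag{8}
$$

*If $p\le1/9$, then also $a>1.05$ and $s_M>0.433-0.741p$. For each $\delta$ and all but finitely many $p$, the front can be chosen nondegenerate.*

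**Theorem 2.** *Suppose that (2) has a front, admissible or not, for which $(a,b)$ is linearly stable and $u$ has total variation at most $V$. Then*

$$
\frac{\pi-3}{p}\ge1-16\sqrt{p\delta}-V^4\sqrt\delta. \tag{9}
$$

**Theorem 3.** *Take a front from Theorem 1 for which*

$$
\Big(\frac{a^2-1}{a^2+1}-\delta\Big)^2<8p\delta a(1+a^2), \tag{10}
$$

*so that the spatial eigenvalues at $(a,b)$ form a quartet $\pm\alpha\pm i\omega$ with $\alpha,\omega>0$.*

*(i) At $s=s_M$ there are infinitely many even solutions homoclinic to $(0,s)$, with half-widths $L_0+n\pi/\omega+o(1)$ as $n\to\infty$.*

*(ii) If the front is nondegenerate, there is a smooth branch of such solutions, of half-width $L+o(1)$, on which*

$$
s=s_M+c\,e^{-2\alpha L}\big[\cos(2\omega L+\phi)+o(1)\big],\qquad c>0,\quad L\to\infty. \tag{11}
$$

*This branch has infinitely many folds. There is also a branch of even holes, homoclinic to $(a,b)$, whose width diverges as $s\to s_M$.*

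Figure 1 of [6] uses $D=0.005$, $P=1$ and $E=9$. At this point Theorem 1 gives a front with $3.15<S_M<3.40$, and hence $1.05<a<1.15$. The left side of (10) is then below $0.009$ and the right side is above $0.088$, so Theorem 3(i) applies. The rule (5) gives $Es_0\simeq3.37$, compared with the numerical value $3.35$ in [6].

First, we derive two identities, assuming $p>0$ until further notice. For any bounded solution, the inhibitor equation gives

$$
A\equiv v-s+v'=p\int_0^\infty e^{-t}u^2(x+t)\,dt,\qquad B\equiv v-s-v'=p\int_0^\infty e^{-t}u^2(x-t)\,dt. \tag{12}
$$

In particular $v\ge s$ and $|v'|\le\frac12p\sup u^2$. Put $T=\delta u'^2/2$. Differentiation shows that

$$
H\equiv vT-W(u)+\frac{(A-pu^2)(B-pu^2)}{4p}\qquad\text{satisfies}\qquad H'=Tv'. \tag{13}
$$

On a front, $H(-\infty)=0$ and $H(+\infty)=-W(a)$.

This already proves Theorem 2. Since $\delta u''\le u$, we have $T\le u^2/2$ on each monotone piece of $u$. Therefore $\int T\,dx=\frac12\int\sqrt{2\delta T}\,|u'|\,dx\le\frac12V^2\sqrt\delta$, and (13) gives $|4M(a)/p-a^4|\le V^4\sqrt\delta$. If $a<1$, let $\beta=(1-a^2)/(1+a^2)\ge1-a$. Stability at wavenumber $k$ requires

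$$(\delta k^2-\beta)(k^2+1)+2pa(1+a^2)\ge0.$$

Taking $k^2=\beta/2\delta$ gives $\beta\le4\sqrt{p\delta}$. Hence $a^4\ge1-16\sqrt{p\delta}$ in all cases, and (9) follows from $4M\le\pi-3$.

The second identity concerns the tail. Let $a>1$, and write $y=u-a$, $z=v-b$, $\rho=p(u^2-a^2)$ and $j=b-g(u)$. Then

$$
\delta u''=u(z+j)/v,\qquad z''=z-\rho. \tag{14}
$$

For $u\ge1/a$, the product $\rho j$ is nonnegative. We use a function of the type introduced by Volterra in population dynamics [15]:

$$
\Psi=p\delta\,\Phi(u)+\Theta(v),\qquad \Phi=\frac{u^2-a^2}{2}-a^2\ln\frac ua,\qquad \Theta=z-b\ln\frac vb .
$$

By (14),

$$
\Psi'=\frac{\delta\rho u'}{u}+\frac{zv'}{v},\qquad 
\Psi''=2p\Big(1+\frac{a^2}{u^2}\Big)T+\frac{bv'^2}{v^2}+\frac{z^2+\rho j}{v}. \tag{15}
$$

Suppose that a nonconstant bounded solution has $u\ge1/a$ for $x\ge0$. Then $\Psi$ is bounded and convex there, so $\Psi'(x)=-\int_x^\infty\Psi''<0$. Moreover $z$ is square integrable and has bounded derivatives, so $z$, $z''$ and $\rho$ tend to zero. *Such a solution therefore converges to $(a,b)$.*

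Next, we describe the shape of an admissible front. For $x\le0$, Eqs. (6) and (12) give $A>pu^2\ge B$. With (13), this yields

$$
v'>0,\qquad H>0,\qquad vT>W(u)\qquad(x\le0). \tag{16}
$$

**Lemma 1.** *For $x\ge0$ the following hold in the four closed quadrants of the $(y,z)$ plane:*

- *I. If $y\le0$ and $z\le0$, then $u'>0$.*
- *II. If $y\ge0$ and $z\le0$, then $v'>0$.*
- *III. If $y\ge0$ and $z\ge0$, then $u'<0$.*
- *IV. If $y\le0$ and $z\ge0$, then $v'<0$.*

*Proof.* Because $\Psi'<0$, the products $yu'$ and $zv'$ are never both nonnegative. Suppose that III fails at some point. Then $yu'\ge0$, so $z>0$, and $u''>0$ by (14). While $z>0$, both $y$ and $u'$ increase, and while $yu'\ge0$, $z$ cannot vanish. Hence $u$ is unbounded, a contradiction. In the same way, a failure of I, II or IV makes $u''<0$, $v''<0$ or $v''>0$, respectively, persist for all larger $x$. This contradicts $u\ge1/a$ or boundedness. ∎

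Since $v'(0)>0$, the orbit starts in I. It crosses the axes transversally and visits the quadrants in cyclic order. Let $x_1,x_2,x_3$ be its first entries into II, III and IV, with $x_i=\infty$ if there is none. Subscripts denote values, or limits, at these points.

On $[0,x_1)$ we have $(v')''=v'-2puu'<v'$, so $v'$ has no nonpositive interior minimum. Therefore $v'>0$ on all of $(-\infty,x_2)$.

Every critical point of $u$ in II is a strict maximum. Otherwise $Q\equiv v-g(u)$ would be nonnegative there. Since $Q'=v'-g'u'>0$ in II as long as $u'\ge0$, the function $u$ would remain convex and increasing, and the orbit could never enter III. Thus $u$ rises to a single maximum at some $x_m\in(x_1,x_2)$ and then falls until $x_3$. If $x_1=\infty$, we set $x_m=\infty$. For $x\ge x_2$, the decrease of $\Psi$ gives $u\le u_2$, and for $x\ge x_3$ it gives $z\le z_3$.

**Lemma 2.** *Every admissible front has the following properties.*

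*(a) $u\le u_m\le u_*$, $\ v_m\le g(u_m)$, $\ v_1\ge\Gamma(a)$, $\ |v'|<1.15p$, and $T<0.071$ for $x\le x_2$.*

*(b) If $a\le1.18$ and $x_2<\infty$, then $u_2<1.37$.*

*(c) $|W(a)|\le0.6\,p\sqrt\delta$.*

*Proof.* We have $T'=u(1-g/v)u'$, and $v$ increases up to $x_2$. Hence

$$
0\le T\le\frac{u^2}{2}-\frac{F(u)}{v}\qquad(x\le x_m).
$$

This gives $v_1\ge\Gamma(a)$ and $v_m\ge\Gamma(u_m)$. Also $v_m\le g(u_m)$, because $u''\le0$ at $x_m$. Thus $M(u_m)\ge0$, so $u_m\le u_*$, and (12) bounds $v'$.

The function $u^2/2-F(u)/v_m$ decreases on $[1,u_m]$, and on $[0,1]$ it is at most $\frac12-2F(1)<0.071$. For $x_m\le x\le x_2$, we integrate from $x_m$ and use $v\ge\Gamma(u_m)$:

$$
T\le\frac{u^2}{2}-\frac{F(u)}{\Gamma(u_m)}\le\frac{u^2}{2}-\frac{F(u)}{v_*}<0.071. \tag{17}
$$

This proves (a).

In III we have $v\ge b$, so $T_2\ge\int_a^{u_2}t\,(1-g(t)/b)\,dt$. Comparison with (17) gives

$$
F(u_2)\le\frac{v_*M(a)}{b-v_*}.
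$$

The ratio $M(a)/(b-v_*)$ is the mean of $t^2/2$ over $[a,u_*]$ with weight $|g'|$, so it increases with $a$. At $a=1.18$ the right side is below $0.429<F(1.37)$. This proves (b).

Finally, (15) and (a) imply

$$
2.87\,p\int_x^\infty T\le|\Psi'(x)|\qquad(x\ge0). \tag{18}
$$

Up to $x_2$ the variation of $u$ is at most $2u_*-1$, so $\int_{-\infty}^{x_2}T<0.385\sqrt\delta$. Since $|\Psi'(x_2)|\le p(u_*-1/u_*)\sqrt{2\delta T_2}$, Eq. (18) gives $\int_{x_2}^\infty T<0.115\sqrt\delta$. Now (c) follows from (13). ∎

We have $W(a)\ge a^2(s-s_0)/2$ and $W(a)\le W(a_0)=a_0^2(s-s_0)/2$. Part (c) therefore implies (8) for every admissible front with $p\le\pi-3$. To treat all $\delta$, we also need bounds that do not involve $\delta$.

**Lemma 3.** *Let an admissible front have $p\le1/9$ and $a\ge1.05$. Then $s>0.433-0.741p$ and $a>1.05$. If $a\le1.125$, then also $s<0.4596-0.724p$.*

*Proof.* We have $|\Psi'(x_1)|=(b-v_1)v_1'/v_1$ and $v_1\ge\Gamma(1)>0.429$. Lemma 2(a) and (18) give $\int_{x_1}^\infty Tv'\le0.12(b-v_1)$. Since $b<1/2$,

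$$
-W(1.15)\le-W(a)\le0.071(v_1-s)+0.12(b-v_1)\le0.039-0.071s .
$$

Inserting $F(1.15)>0.29494$ gives the lower bound on $s$.

Now let $a\le1.125$ and put $m=a^2-a^{-2}$. We claim that

$$
W(a)\le\epsilon(a)\equiv0.039\,(0.07+m/9)(m+0.05). \tag{19}
$$

In III the function $T$ decreases, so $\int_{x_2}^{x_3}Tv'=T_3z_3-\int_{x_2}^{x_3}zT'\ge0$. Thus $H(x_3)>0$, which proves (19) if $x_3=\infty$.

If $x_3<\infty$, we bound $z_3$ in two ways. First, $\Theta(v_3)\le\Theta(v_1)$ and $v_1/b\ge\Gamma(1.05)/g(1.05)>0.8725$. These imply $v_3/b<1.14$, and hence

$$z_3<0.07,\qquad z_3/v_3<0.123,\qquad 1-\sqrt{b/v_3}<0.0635.$$

Second, $z\le\rho$ at the maximum of $z$ in III, so Lemma 2(b) gives $z_3<0.775p$.

By (12), $z+z'\ge-pm$ for $x\ge0$. Therefore $-v'\le z_3+pm$ for $x\ge x_3$. On this half-line $v\le v_3$, so

$$
\int_{x_3}^\infty\Big(\frac{bv'^2}{v^2}+\frac{z^2}{v}\Big)dx\ge\frac{2}{v_3}\sqrt{\frac b{v_3}}\int_{x_3}^\infty|zz'|\,dx\ge\frac{z_3^2}{v_3}\sqrt{\frac b{v_3}} .
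$$

Integrating (15) and using $u<1.37$, we obtain

$$
3.17\,p\int_{x_3}^\infty T\le\frac{z_3}{v_3}\Big[pm+z_3\Big(1-\sqrt{b/v_3}\Big)\Big]\le0.123\,p\,(m+0.05).
$$

Since $W(a)\le(z_3+pm)\int_{x_3}^\infty T$, this proves (19).

At $a=1.05$ we have $\epsilon<0.0009$, whereas $W(a)\ge M(a)-a^4/36>0.0013$. Hence $a>1.05$. Next, $2\epsilon/a^2$ increases with $a$ and is below $0.004$ at $a=1.125$. Since $a^2/2<0.724$ and $s_0(1/9)<0.3746$, Eq. (4) gives

$$
s+0.724p=\Gamma(a)+p\Big(0.724-\frac{a^2}{2}\Big)+\frac{2W(a)}{a^2}\le s_0(1/9)+\frac{0.724}{9}+0.004<0.4596.\qquad∎
$$

We now come to the central estimate. An admissible front is called *strict* if $u'>0$ for $x\le0$ and $u>1/a$ for $x>0$.

**Lemma 4.** *Every admissible front with $p\le1/9$ and $a\ge1.05$ is strict.*

*Proof.* Lemma 1 gives $u'(0)>0$. Suppose that $u'(x_0)=0$ at some $x_0<0$, and let $u_0=u(x_0)$. Then $u''(x_0)=0$, so $g(u_0)=v(x_0)\le v_m\le g(u_m)$. This forces $u_m\le1/u_0$, and (12) gives $AB\le p^2$ at $x_0$. At this point (13) reduces to $H=AB/4p-M(u_0)$. By (16),

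$$
4M(u_0)<p,\qquad W(u_0)<0. \tag{20}
$$

Since $4M(3/4)>1/9$, the first inequality gives $u_0<3/4$. But Lemma 3 gives $W(3/4)>0.0152-0.13p>0$, so $W>0$ on $(0,3/4]$. This contradicts (20).

Suppose instead that $u(x_4)=1/a$ at some $x_4>0$. Then $u'(x_4)=0$, so the orbit is inside quadrant IV and $x_4>x_3$. The decrease of $\Psi$ gives $\Phi(u_2)>\Phi(1/a)$, that is,

$$
(u_2^2-a^{-2})/2-a^2\ln(au_2)>0 .
$$

The left side increases with $u_2>a$ and decreases with $a$. It is negative at $(a,u_2)=(1.18,1.516)$ and at $(1.125,1.37)$. By Lemma 2, we must therefore have $a<1.125$ and $u_2<1.37$.

We first show that $z_3<4p\delta$. The function $Q=v-g(u)$ satisfies $Q(x_1)<0$, $Q(x_3)=z_3$ and $Q'(x_3)<0$. It therefore has an interior maximum on $[x_1,x_3]$ that exceeds $z_3$. On this interval $a\le u\le u_*$, and with $\gamma=u|g'(u)|$,

$$Q''=Q-N-g''u'^2+\frac{\gamma Q}{\delta v}.$$

At the maximum, therefore,

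$$
N(u)\ge Q+\frac{\gamma Q}{\delta(g+Q)}. \tag{21}
$$

The right side increases with $Q$. If $Q\ge4p\delta$, it is at least

$$\frac{4p\gamma}{g}+4p\delta\Big(1-\frac{4p\gamma}{g^2}\Big)\ge4p\,\frac{u^2-1}{u^2+1},$$

because $\gamma/g^2=u-1/u<1$. However, $4p(u^2-1)/(u^2+1)-N(u)$ is concave on $[a,1.516]$. It is positive at $a$, and at $1.516$ it exceeds $0.4596-0.724p-s$, which is positive by Lemma 3. This contradicts (21), so $z_3<4p\delta$.

Now follow the orbit backward from $x_4$, using $t=x_4-x$ and dots for $t$ derivatives. It passes through IV and the preceding visit to III, until $z$ vanishes at $t=\ell$. Put $q=1-g/v$, so that $\delta\ddot u=uq$ and $q(0)\ge0$. We claim that $\dot u\ge0$ and that $q/(\ell-t)$ is nondecreasing. We have

$$
\dot q=\frac gv\Big(\frac{\dot v}{v}-\frac{1-u^2}{u(1+u^2)}\,\dot u\Big).
$$

In IV, $\dot v>0$ and $0<z<4p\delta$. As long as $\dot u\ge0$, the inequality $\dot\Psi>0$ gives $\dot v/v>(a^2-u^2)\dot u/4u$. For $1/a\le u\le1$,

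$$(a^2-u^2)(1+u^2)\ge(u^{-2}-u^2)(1+u^2)\ge4(1-u^2).$$

Hence $\dot q>0$, and this is immediate when $u\ge1$. It follows that $u$ is convex and that $\dot u$ stays positive throughout IV.

In III, $\dot u>0$ by Lemma 1, so $q$ keeps increasing until $\dot v$ first vanishes. From then on $\ddot z=z-\rho$ is negative, because $z$ decreases and $\rho$ increases. Thus $z$ is concave and falls to zero at $\ell$. The functions $z/(\ell-t)$, $j$ and $1/v$ are then nonnegative and nondecreasing. Since $q=(z+j)/v$, the claim follows.

Consequently $\ddot\rho=2p(u^2q/\delta+\dot u^2)=(\ell-t)\sigma(t)$, where $\sigma\ge0$ is nondecreasing. Also $\rho(0)=-pm$ and $\dot\rho(0)=0$. Since $\ddot z\ge-\rho$, $z(0)>0$, $\dot z(0)>0$ and $z(\ell)=0$, we find

$$
\begin{aligned}
0\le\int_0^\ell(\ell-t)\rho\,dt&=-\frac{pm\ell^2}{2}+\frac16\int_0^\ell(\ell-t)^4\sigma\,dt\\
&\le-\frac{pm\ell^2}{2}+\frac{\ell^2}{10}\int_0^\ell(\ell-t)^2\sigma\,dt
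=\frac{\ell^2}{10}\big[\rho(\ell)-4pm\big].
\end{aligned} \tag{22}
$$

The second line uses Chebyshev's inequality for the oppositely ordered functions $(\ell-t)^2$ and $\sigma$, with weight $(\ell-t)^2$. At $t=\ell$ we therefore have $u^2\ge a^2+4m>1.884>1.37^2$. This contradicts $u\le u_2<1.37$. ∎

For small $\delta$, the same estimates reach almost to the fold.

**Lemma 5.** *There are absolute constants $\kappa$ and $C$ such that, whenever $p_*>1/9$, we have $1+\kappa\sqrt\delta<1.05$, and every admissible front with $p\le p_*$ is strict and has $a>1+\kappa\sqrt\delta$.*

*Proof.* The condition $p_*>1/9$ makes $\delta$ as small as we wish if $C$ is large. For $p\le1/9$, Lemma 2(c) then forces $a>1.05$, and Lemma 4 applies.

Let $1/9<p\le p_*$. The function $pa^4-4M(a)$ is at most $-C\sqrt\delta$ at $a=1$ and has bounded slope. By Lemma 2(c), we have $a>1+\kappa\sqrt\delta$ for any given $\kappa$, once $C$ is large.

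The ratio $N/\gamma$ is uniformly bounded on $[a,u_*]$, so (21) gives $z_3=O(\delta)$. If $u$ returned to $1/a$, we would have

$$p\delta(a-1/a)^2\le p\delta\,\Phi(1/a)\le\Theta(v_3)=O(\delta^2).$$

This is impossible when $\kappa$ is large.

Finally, suppose that $u'$ vanishes at some $x_0<0$, so that (20) holds. Since $M(1)-M(u_0)\le(1-u_0)^2/2$, the first inequality gives $(1-u_0)^2>C\sqrt\delta/2$. The second gives $u_0>u_-$ and $W(u_0)-W(a)<0.1\sqrt\delta$. But $N(1)<0$ and $N'>0.1$ on $[0.9,1]$, so

$$W(u_0)-W(a)\ge0.045\min\{1-u_0,\,0.1\}^2.$$

These bounds are incompatible for large $C$. ∎

We can now prove Theorem 1. Fix $\delta$, and let $a_{\min}=1.05$ if $p_*=1/9$ and $a_{\min}=1+\kappa\sqrt\delta$ otherwise. Let $\mathcal Z$ be the set of admissible fronts with $0\le p\le p_*$ and $a\ge a_{\min}$. At $p=0$ we have $v\equiv s$, and (2) becomes a scalar equation with first integral $sT-W(u)$. It has exactly one admissible front, which is strictly increasing and has $a=u_*$. By Lemmas 3–5, all members of $\mathcal Z$ are strict and have $a>a_{\min}$.

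*The set $\mathcal Z$ is compact under uniform convergence.* Its members satisfy $0<u\le u_*$ and $0.13<s\le v\le s+pu_*^2$. Any sequence therefore has a subsequence that converges locally to a solution obeying (6), with $v'\ge0$ and $vT\ge W(u)$ for $x\le0$.

As $x\to-\infty$, this limit tends to a uniform state with $u\le1/a$ and $W\le0$. Since $W(u_-)>0$, that state is $(0,s)$. As $x\to+\infty$, the limit tends to $(a,b)$. For $p>0$ this follows from (15). For $p=0$, a scalar orbit that leaves the origin is homoclinic, unbounded or the front, and the first two cases are excluded.

The convergence is uniform on the left because $u$ and $v$ are monotone there. It is uniform on the right because $\Psi/p$ decreases; if $p\to0$, we also use $z=O(p)$, which gives $\Theta/p\to0$.

Next, we reduce the problem to finite dimensions. Write $U=(u,v)$. The linearization of (2) at $(a,b)$ has the matrix

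$$
\mathsf J=\begin{pmatrix}\dfrac{a^2-1}{\delta(a^2+1)}&\dfrac{1+a^2}{\delta}\\[2mm]-2pa&1\end{pmatrix},
$$

whose trace and determinant are positive. The local stable manifold is therefore an analytic graph $U'=\mathbf h(U)$, with $D\mathbf h(a,b)=-\sqrt{\mathsf J}$. The local unstable manifold of $(0,s)$ is likewise an analytic graph over $U$.

Fix a small level of $u$, and label the orbits on the unstable manifold by the value $\mu$ of $v-s$ at that level. After a fixed large flight time $X$, define

$$
\Xi(\mu,a,p)=U'(X)-\mathbf h(U(X))\in\mathbb R^2 .
$$

By compactness, one choice of level and of $X$ serves all of $\mathcal Z$, and $\Xi$ is analytic near $\mathcal Z$. Strictness and the inequality $a>a_{\min}$ persist for nearby fronts. Hence, in a neighborhood of $\mathcal Z$ and for $0\le p\le p_*$, the zero set of $\Xi$ is exactly $\mathcal Z$. A front is nondegenerate when $\Delta=\det\partial\Xi/\partial(\mu,a)\ne0$.

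The front at $p=0$ is nondegenerate. Indeed, the second component of $\Xi$ is then $2\mu e^X$. At $\mu=0$, the first integral shows that the first component is a positive multiple of $W(a)=M(a)$, and $M'(u_*)\ne0$.

We conclude with a parity argument from analytic bifurcation theory [16]. Let $\mathcal R\subset\mathcal Z$ be the set of nondegenerate fronts. Near any point, the components of the complex set $\{\Xi=0\}$ that are not contained in $\{\Delta=0\}$ are finitely many analytic curves. By Puiseux's theorem, the real part of each is either that point alone or an arc through it with two half-branches. Each half-branch is nondegenerate and is a graph over a one-sided interval of $p$.

It follows that $\overline{\mathcal R}\setminus\mathcal R$ is finite, and that the number of nondegenerate fronts has the same parity on both sides of each exceptional value of $p$. This number is one for small $p$, so it is odd for all but finitely many $p\le p_*$. Compactness supplies a front at the exceptional values as well. Together with Lemmas 2(c) and 3, this proves Theorem 1.

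We turn to the localized states. The mechanism is that of [5], but analyticity lets us drop the nondegeneracy assumption in part (i). Near $(a,b)$, use the coordinates $\xi_\pm=\pm U'-\mathbf h(U)$. Invariance of the stable manifold gives

$$
\xi_\pm'=\mp D\mathbf h(U)\,\xi_\pm . \tag{23}
$$

By reversibility, an orbit from $(0,s)$ is even and homoclinic if it reaches $U'=0$, that is, $\xi_+=\xi_-$.

Under (10), we identify $\mathbb R^2$ with $\mathbb C$ so that $\sqrt{\mathsf J}$ acts as multiplication by $\lambda=\alpha+i\omega$. Measure $x$ from $X$, so that $\xi_+(0)=\Xi$. For an orbit near the front with $\Xi\ne0$, the quantity $\ln|\xi_+/\xi_-|$ grows at a rate close to $2\alpha$. It therefore vanishes at a unique time $\ell$, which depends continuously on the orbit and diverges as $\Xi\to0$.

On $[0,\ell]$ we have $D\mathbf h(U)+\sqrt{\mathsf J}=O(e^{-\alpha x/2})$, and conjugation by $e^{\lambda x}$ preserves norms. By dominated convergence, as the orbit approaches the front,

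$$
\xi_+(\ell)=e^{\lambda\ell}\big(\mathsf G+o(1)\big)\Xi,\qquad \xi_-(\ell)=e^{-\lambda\ell}\big(\eta+o(1)\big). \tag{24}
$$

Here $\mathsf G$ is an invertible real-linear map and $\eta\neq0$.

For (i), fix $a$ and $p$. The zeros of $\Xi$ in $\mu$ form a compact analytic subset of an open subset of the line, so they are finite in number. Near the zero $\mu_0$ that represents our front, $\Xi=(\mu-\mu_0)^r(\Xi_r+o(1))$ with $\Xi_r\ne0$. The direction of $\Xi$ thus converges as $\mu\downarrow\mu_0$. By (24), a continuous argument of $\xi_+(\ell)/\xi_-(\ell)$ equals $2\omega\ell+\text{const}+o(1)$. It passes through every large multiple of $2\pi$, and each passage gives an even homoclinic orbit. The half-width, measured at the level $u=1/a$, is $\ell+\text{const}+o(1)$. This proves (i).

For (ii), note that the plane $U'=0$ is transverse to the unstable manifold of $(a,b)$. By the inclination lemma [17], its preimages under the time-$\ell$ flow converge in $C^1$ to the local stable manifold, including the dependence on $a$. Since $\Delta\ne0$, the implicit function theorem gives a smooth branch $(\mu(\ell),a(\ell))$ of even homoclinic orbits for large $\ell$. On it, (24) yields

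$$\Xi=\mathsf G^{-1}e^{-2\lambda\ell}\big(\eta+o(1)\big).$$

To leading order, $s-s_M$ is a nonzero real-linear function of $\Xi$. It is exponentially small, so $\lambda$ may be frozen at its value for the front, and (11) follows.

The same use of the inclination lemma at $(0,s)$ gives the branch of holes. These solutions are positive, because near $(0,s)$ the function $u$ solves a linear equation with a positive coefficient and has $u'=0$ at the center. This completes the proof of Theorem 3.

We have shown that the heteroclinic bifurcation found numerically in [6] occurs for every $D>0$ when $E\ge9P$, and that it produces infinitely many localized states whenever its tail oscillates. For fixed $p<\pi-3$ and $\delta\to0$, existence falls within the classical theory [8]. Theorem 1 removes the smallness of $\delta$ for $p\le1/9$, and for small $\delta$ it reaches to within $O(\sqrt\delta)$ of the fold. Theorem 2 and Lemma 2(c) show that the constant $9$ cannot be lowered below $1/(\pi-3)\simeq7.06$ uniformly in $D$, either for admissible fronts or for fronts of uniformly bounded variation with a stable background.

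Several questions remain open. We have not proved uniqueness of the Maxwell point, temporal stability, or the direction of front motion away from it. The case $D=0.005$, $P=1$, $E=4$ of [6], where $a<1$, also lies outside our range, although (5) gives $Es_0\simeq1.250$ there against the reported $1.233$. For the calcification problem, Eqs. (5) and (8) provide an explicit estimate, with a proved error bound, of an inhibitor supply at which the boundary of an activator domain stands still.

---

[1] A. M. Turing, Philos. Trans. R. Soc. London B **237**, 37 (1952).

[2] A. Gierer and H. Meinhardt, Kybernetik **12**, 30 (1972).

[3] T. Kolokolnikov, W. Sun, M. J. Ward, and J. Wei, SIAM J. Appl. Dyn. Syst. **5**, 313 (2006).

[4] A. Yochelis, Y. Tintut, L. L. Demer, and A. Garfinkel, New J. Phys. **10**, 055002 (2008); arXiv:0712.3780.

[5] J. Knobloch and T. Wagenknecht, Physica D **206**, 82 (2005).

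[6] A. Yochelis and A. Garfinkel, Phys. Rev. E **77**, 035204(R) (2008); arXiv:0712.3790.

[7] P. Parra-Rivas, A. R. Champneys, F. Al Saadi, D. Gomila, and E. Knobloch, arXiv:2208.04009; F. Al Saadi and P. Parra-Rivas, arXiv:2211.12263.

[8] P. C. Fife, J. Math. Anal. Appl. **54**, 497 (1976); H. Ikeda, M. Mimura, and Y. Nishiura, Nonlinear Anal. **13**, 507 (1989); P. Carter, A. Doelman, K. Lilly, E. Obermayer, and S. Rao, arXiv:2207.05128.

[9] R. Jencks, T. J. Kaper, and T. Vo, arXiv:2609.08969.

[10] C.-N. Chen, S.-Y. Kung, and Y. Morita, SIAM J. Math. Anal. **46**, 657 (2014).

[11] C. Reinecke and G. Sweers, Pacific J. Math. **197**, 183 (2001).

[12] E. Villar-Sepúlveda and A. R. Champneys, arXiv:2609.29900.

[13] D. Blanco, arXiv:2604.08715.

[14] S. Trofimchuk and V. Volpert, arXiv:1701.08560.

[15] B. S. Goh, Am. Nat. **111**, 135 (1977).

[16] E. N. Dancer, Proc. London Math. Soc. (3) **27**, 747 (1973); B. Buffoni and J. Toland, *Analytic Theory of Global Bifurcation* (Princeton University Press, 2003); J. Milnor, *Singular Points of Complex Hypersurfaces* (Princeton University Press, 1968), Sec. 3.

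[17] J. Palis and W. de Melo, *Geometric Theory of Dynamical Systems* (Springer, 1982), Chap. 2.
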